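# Mouse scales from certified iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schlutzenberg's theorem that the $\Sigma_1$ pointclass of every $1$-$\mathbb C$-closed mouse operator has the scale property. No determinacy is used. The norms are read off from an iterate of a countable mouse, formed by removing the total extenders that a background mouse does not certify. This operation is transitive, which makes the norms independent of the background. One further iteration gives both the semiscale property and lower semicontinuity.

## 1 Introduction

The usual way to choose a point definably from each section of a subset of the plane is to put a definable scale on the set. For $\Pi^1_1$ this can be done in ZFC. For $\Pi^1_3$ and beyond, the classical constructions use determinacy [Mo]. Woodin proved the prewellordering property for $\Pi^1_3$ directly from mice, and Neeman announced a scale construction from mice (see [St08] and [S, §1]).

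Schlutzenberg [S] gave such a construction for a wide range of pointclasses. His first main theorem [S, §7.1] is the following. The definitions are recalled in §§6–7.

**Theorem.** *If $\mathscr M$ is a $1$-$\mathbb C$-closed mouse operator, then $\Gamma_{\mathscr M}$ has the scale property.*

The norms of [S] record how fine structural trees on an $x$-mouse lift, by resurrection through a construction $\mathbb C$, to a background mouse $P$. A long comparison of backgrounds shows that they do not depend on $P$. Lower semicontinuity is proved there only in a special case.

We prove the whole theorem, using different norms. Start with an $x$-mouse $R\models\mathrm{ZFC}^-$ which is countable in $P$, and iterate away those total extenders which $P$ does not certify. Call the result $R^P$. This has three advantages.

- The trees in the norms never drop and their maps are fully elementary, so the norms involve no resurrection.
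- The extenders of $P$ restrict to extenders of $R^P$. It follows that $R^{(S^P)}=R^P$, and this replaces the comparison of backgrounds.
- The lifting of trees determined by $R^P$ is lexicographically least (Theorem 5.2). This gives lower semicontinuity for all the norms.

Several ideas are taken from [S]: the limit model built from theories, norms indexed by finite trees, the passage to infinite trees by finite supports, and building a tree together with its lift while carrying along a copy of a finite tree. The tree embeddings of §2 are a special case of those in [S21]. Lemma 3.7 adapts the familiar argument that a background construction does not move in a comparison (cf. [ScSt]). A related use of coarse iterations appears in [SSt].

No result of [S] is assumed. The basic properties of $\mathbb C$ in Lemmas 6.2 and 6.3 also occur there, and we prove them by the same standard methods. The companion theorem on exactly reconstructing operators [S, §7.2] is not treated here.

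### 1.1 Background: the scale property

A *norm* on $A\subseteq\mathbb R$ is identified with its prewellorder $\le$. Put $x\le^*y$ iff $x\in A$ and ($y\notin A$ or $x\le y$), and define $<^*$ likewise.

A sequence $\langle\le_e\rangle_{e<\omega}$ of norms is a *scale* if the following holds. Whenever $x_n\in A$, $x_n\to x$, and each norm is eventually constant on $\langle x_n\rangle$, we have $x\in A$ and, for each $e$, $x\le_e x_n$ for all large $n$. It is a *$\Gamma$-scale* if $x\le^*_ey$ and $x<^*_ey$ are in $\Gamma$, as relations of $(e,x,y)$. A pointclass $\Gamma$ has the *scale property* if each of its sets has a $\Gamma$-scale.

### 1.2 Notation

We work in ZFC. Premice are over reals and have Mitchell–Steel indexing, with superstrong extenders allowed. We use the basic theory of [MS] and [St10] freely. "Woodin" means Woodin as witnessed by the extender sequence; in mice this makes no difference [S23].

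An *$\omega$-premouse* is a sound premouse projecting to $\omega$, and an *$\omega$-mouse* is an $(\omega,\omega_1+1)$-iterable one. The $\omega$-mice over a given real are linearly ordered by $\trianglelefteq$. We write $j_E$ for the ultrapower map of $E$. The following facts are standard.

**1.1 Fact** (Q-structures; [St10, §6]). There is at most one $\delta$-sound Q-structure over a given premouse of height $\delta$ which has $\delta$ as a strong cutpoint and is iterable above $\delta$. If $\mathcal T$ is normal and $Q$ is a Q-structure for $M(\mathcal T)$, then at most one cofinal branch $b$ has $\mathcal J(Q)$ as a segment of the wellfounded part of $M^{\mathcal T}_b$.

**1.2 Fact** (P-constructions; [SnSt, §1]). Let $\delta$ be a strong cutpoint of a sound premouse $Y$. Let $M$ be a premouse of height $\delta$, definable from parameters over $Y|\delta$. Suppose $\delta$ is Woodin in $\mathcal J(M)$ and $Y|\delta$ is generic over $\mathcal J(M)$ for the $\delta$-generator extender algebra.

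The *P-construction* extends $M$ by the restrictions of the extenders of $Y$ above $\delta$. It stops if it reaches a Q-structure, that is, a level which projects below $\delta$ or defines a failure of Woodinness. Each level $\mathscr P_\alpha$ is a $\delta$-sound premouse, $\mathscr P_\alpha[Y|\delta]=Y|\alpha$, and the forcing theorem holds level by level. Consequently:

- if $\delta<\rho_l$ and $s$ is a finite set of ordinals, then $\mathrm{Hull}_l((\delta+1)\cup s)$ contains the same ordinals in $\mathscr P_\alpha$ as in $Y|\alpha$;
- trees above $\delta$ on the two structures correspond, with the same indices and the same action on ordinals, and corresponding models are again related in this way.

**1.3 Fact** (Reflection; proof of [St10, Theorem 3.11]). Let $j:H\to H'$ be elementary with critical point $\kappa$. Let $\mathcal T\in H$ be a non-dropping normal tree of length $\kappa+1$ on a premouse of $H$-cardinality $<\kappa$. Then $j(\mathcal T)$ extends $\mathcal T$, the node $\kappa$ lies on its branch to $j(\kappa)$, and the iteration map along $[\kappa,j(\kappa)]$ is a restriction of $j$. So if $E$ is the first extender used along $[\kappa,j(\kappa)]$, then $E\restriction\nu(E)$ is derived from $j$.

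## 2 Nice trees

**2.1 Definition.** A *frame* is a passive premouse satisfying $\mathrm{ZFC}^-$, "there is a largest cardinal" and "there is no Woodin cardinal".

An extender $E$ on the sequence of a premouse $M$ is *nice* if $\nu(E)$ is a cardinal of $M$. Its *rank* $\operatorname{rk}E$ is the $\beta$ such that $\nu(E)=\aleph^M_\beta$. We order the extenders of $M$ by length. A *nice tree* is a normal tree on a frame which uses only nice extenders.

A nice extender $E$ of a frame is total, and
$$\operatorname{cr}E<\operatorname{rk}E\le\nu(E)<j_E(\operatorname{cr}E).$$
If $\operatorname{cr}E<\beta\le\operatorname{rk}E$, then by the initial segment condition the trivial completion of $E\restriction\aleph_\beta$ is nice of rank $\beta$. We call it $E|\beta$.

Let $\mathcal T$ be a nice tree with models $T_\xi$, maps $i_{\xi\gamma}$ and extenders $E_\xi$. Put $\beta_\xi=\operatorname{rk}E_\xi$ and $\nu_\xi=\nu(E_\xi)$. There are no drops, the maps are elementary, and the $\beta_\xi$ strictly increase. The extender $E_\gamma$ is applied to the least $T_\zeta$ with $\operatorname{cr}E_\gamma<\beta_\zeta$. Also:

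- **(N1)** If $\xi<\gamma$, the nice extenders of $T_\gamma$ of rank $\le\beta_\xi$ are exactly the nice extenders of $T_\xi$ preceding $E_\xi$.
- **(N2)** Every element of $T_{\xi+1}$ has the form $i_{0,\xi+1}(f)(a)$ with $a<\nu_\xi$.

A nice extender of $T_\gamma$ is *available* if its rank exceeds $\beta_\xi$ for all $\xi<\gamma$.

**2.2 Lemma.** *Let $\eta\le_T\gamma$ and let $\mu$ be an ordinal in the range of $i_{\eta\gamma}$. Let $\zeta\in[\eta,\gamma]_T$ be least such that $\zeta=\gamma$ or $\operatorname{cr}(i_{\zeta\gamma})>\mu$. Then $\beta_\xi<\mu$ for all $\xi\in[\eta,\zeta)$. If $\zeta<\gamma$, then $\mu<\beta_\zeta$.*

*Proof.* Let $\xi+1\in(\eta,\zeta]_T$ have predecessor $\zeta'$. Then $\operatorname{cr}E_\xi\le\mu$ and $\mu$ is in the range of $i_{\zeta'\gamma}$. So $\mu\ge j_{E_\xi}(\operatorname{cr}E_\xi)>\beta_\xi$. Such $\xi$ are cofinal in $[\eta,\zeta)$. If $\zeta<\gamma$, then $\mu<\operatorname{cr}(i_{\zeta\gamma})<\beta_\zeta$. ∎

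**2.3 Definition.** Let $\mathcal S,\mathcal T$ be nice trees on the same frame, with $\mathcal S$ of finite length $m+1$. An *embedding* of $\mathcal S$ into $\mathcal T$ consists of nodes $\xi_0<\dots<\xi_m$ and elementary maps $e'_l:S_l\to T_{\eta_l}$, where $\eta_0=0$ and $\eta_{l+1}=\xi_l+1$. We require that $\eta_l\le_T\xi_l$ and $e'_l\circ i^{\mathcal S}_{0l}=i^{\mathcal T}_{0\eta_l}$. Put $e_l=i^{\mathcal T}_{\eta_l\xi_l}\circ e'_l$. For $l<m$ we also require that $e_l(E^{\mathcal S}_l)=E^{\mathcal T}_{\xi_l}$, and that $e'_{l+1}$ agrees with $e_l$ on $S_l\|\operatorname{lh}E^{\mathcal S}_l$.

It follows that $e_l$ agrees with $e_k$ on $S_k|\nu^{\mathcal S}_k$ when $k<l$.

**2.4 Lemma.** *Suppose $\mathcal S\restriction(l+1)$ is embedded into $\mathcal T$ and $e_l(E^{\mathcal S}_l)=E^{\mathcal T}_{\xi_l}$. Then any choice of $\xi_{l+1}\ge_T\xi_l+1$ extends the embedding to $\mathcal S\restriction(l+2)$. If $k$ is the $\mathcal S$-predecessor of $l+1$, then the $\mathcal T$-predecessor of $\xi_l+1$ lies in $[\eta_k,\xi_k]_T$.*

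*Proof.* Let $\kappa=\operatorname{cr}E^{\mathcal S}_l$ and $\mu=e_l(\kappa)=e_k(\kappa)$. Then $\mu<\beta^{\mathcal T}_{\xi_k}$, and $\mu\ge e'_k(\kappa)\ge\beta^{\mathcal T}_\xi$ for all $\xi<\eta_k$. So the node $\zeta\in[\eta_k,\xi_k]_T$ given by Lemma 2.2 is the predecessor of $\xi_l+1$.

The map $i_{\eta_k\zeta}\circ e'_k$ agrees with $e_k$, and hence with $e_l$, on $\mathcal P(\kappa)$. The Shift Lemma now gives $e'_{l+1}$. ∎

**2.5 Lemma** (Finite supports). *Let $b\in T_\gamma$. There is an embedding of a finite nice tree into $\mathcal T$ with $\xi_m=\gamma$ and $b\in\operatorname{rg}(e_m)$. Given also an ordinal $\beta\in T_\gamma$ above all $\beta_\xi$ with $\xi<\gamma$, we can arrange that $\beta=e_m(\bar\beta)$, where $\bar\beta$ is above all ranks used in the finite tree.*

*Proof.* We prove the second statement by induction on $\gamma$. The case $\gamma=0$ is trivial.

Otherwise choose $\xi+1\le_T\gamma$ such that $(b,\beta)=i_{\xi+1,\gamma}(b',\beta')$ with $\beta'>\beta_\xi$. If $\gamma$ is a successor, take $\xi+1=\gamma$. If $\gamma$ is a limit, take $\xi$ so large that $(b',\beta')\in\operatorname{rg}(j_{E_\xi})$. Then $\beta'\ge\operatorname{cr}E_\xi$, so $\beta'>\beta_\xi$.

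Write $(b',\beta')=i_{0,\xi+1}(f)(a)$ with $a<\nu_\xi$. Apply the induction hypothesis at $\xi$ to $(E_\xi,a)$ and $\beta_\xi$. The preimage of $E_\xi$ is available, so we can use it and apply Lemma 2.4 with last node $\gamma$. ∎

## 3 Certified iterates

For a cardinal $\delta$ of a frame $P$, let $Q^P_\delta$ be the least $Q\triangleleft P$ of height $\ge\delta$ such that $\delta$ is not Woodin in $\mathcal J(Q)$. As $P$ has no Woodin cardinal, $\delta$ is a strong cutpoint of $Q^P_\delta$.

A *background* is a countable frame in which each $Q^P_\delta$ is iterable above $\delta$. An *iterable frame* is a countable $(0,\omega_1+1)$-iterable frame.

Every model of a countable nice tree on an iterable frame, formed by its strategy, is a background. Indeed, its Q-structure at $\delta$ already occurs in the first model whose exit extender has $\nu\ge\delta$, or else in the last model. Trees above $\delta$ on that Q-structure are normal continuations from that model.

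**3.1 Definition.** Let $E$ be a nice extender of a premouse $M$. A *certificate* for $E$ in a frame $P$ is a nice extender $F$ of $P$ such that $\operatorname{rk}F=\operatorname{rk}E$ and $E\restriction\nu(E)\subseteq F$. We write $E^*$ for the least certificate.

Suppose $M\in P$ and $F$ is nice, with $\operatorname{rk}F\ge\operatorname{rk}E$ and $E\restriction\nu(E)\subseteq F$. Then $F|\operatorname{rk}E$ is a certificate, since $\aleph^M_\beta\le\aleph^P_\beta$.

**3.2 Lemma.** *Let $\delta$ be a cardinal of a background $P$. Let $M$ be a premouse of height $\delta$, definable from parameters over $P|\delta$, whose nice extenders all have certificates. Suppose $\delta$ is Woodin in $\mathcal J(M)$. Then $P|\delta$ is generic over $\mathcal J(M)$, and the P-construction of $Q^P_\delta$ over $M$ reaches a Q-structure, which is iterable above $\delta$.*

*Proof.* Certificates cohere the sequence of $P$. So $P|\delta$ satisfies the axioms of the extender algebra of $M$, and Fact 1.2 applies.

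Suppose no Q-structure is reached. Then $\mathcal J(Q^P_\delta)=Z[P|\delta]$, where $Z$ extends $M$ and $\delta$ is Woodin in $Z$. Let $A\subseteq\delta$ be in $\mathcal J(Q^P_\delta)$. There is $\tau\in Z$, mapping $\delta$ into the extender algebra, such that $\alpha\in A$ iff $P|\delta$ satisfies $\tau(\alpha)$. Let $\kappa$ be ${<}\delta$-$\tau$-strong in $Z$.

Let $\lambda\in(\kappa,\delta)$ be a cardinal of $P$ closed under $\tau$. Take a nice $E$ of $M$ with critical point $\kappa$ and $\nu(E)\ge\lambda$ which coheres $\tau$ up to $\lambda$. A certificate for $E$ coheres both $\tau$ and $P|\delta$ up to $\lambda$, so it coheres $A$. Thus $\delta$ is Woodin in $\mathcal J(Q^P_\delta)$, a contradiction. Iterability follows from Fact 1.2. ∎

**3.3 Definition.** A frame $W\in P$ is *certified* in $P$ if:

1. $\aleph^P_{\mathrm{OR}(W)}$ exists;
2. every nice extender of $W$ has a certificate;
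3. each $Q^W_\delta$ other than $W|\delta$ is a level of the P-construction of $Q^P_\delta$ over $W|\delta$.

This is first order over $P$. A frame certified in a background is itself a background.

**3.4 Lemma.** *Let $W$ be certified in $P$, let $G<E$ be nice in $W$, and let $F$ certify $E$. Then $G^*<F$.*

*Proof.* The factor map $k:\operatorname{Ult}(W,E)\to j_F(W)$ is the identity below $\nu(E)$, so $G\restriction\nu(G)\subseteq k(G)$. By elementarity $k(G)$ has a certificate $F'$ in $\operatorname{Ult}(P,F)$. Then $F'|\operatorname{rk}G$ certifies $G$. By (N1) it is an extender of $P$ preceding $F$. ∎

**3.5 Definition.** A nice tree is *correct* if its models are wellfounded and, at each limit node $\lambda$, the Q-structure of the $\lambda$th model at $\delta(\mathcal T\restriction\lambda)$ is iterable above that ordinal. By Fact 1.1, a correct tree is determined by its extenders.

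Let $P$ be a background and $R\in\mathrm{HC}^P$ a frame. Let $\mathcal T^P_R$ be the longest correct tree on $R$, of length at most $\mathrm{OR}^P$, which always uses the least nice extender having no certificate in $P$. We say that $P$ *absorbs* $R$ if this tree has a last model which satisfies 3.3(1) and 3.3(2). We then call that model $R^P$.

**3.6 Lemma.** *The tree $\mathcal T^P_R$ is definable over $P$ from $R$, uniformly for backgrounds $P$, and its initial segments of length $<\mathrm{OR}^P$ belong to $P$.*

*If $P$ absorbs $R$, then $R^P$ is certified. Moreover, $R^P|\delta$ is definable from $R$ over $P|\delta$ whenever $\delta\in R^P$ is a limit of measurables of $P$.*

*Proof.* We compute $\mathcal T=\mathcal T^P_R$ by recursion in $P$. Its $\xi$th model has $P$-cardinality at most $|\xi|+\omega$, and successor steps are clear.

At a limit $\lambda$, let $\delta=\delta(\mathcal T\restriction\lambda)$ and $M=M(\mathcal T\restriction\lambda)$. All nice extenders of $M$ have certificates. If $\delta$ is not Woodin in $\mathcal J(M)$, put $Q=M$. Otherwise $\delta$ is a limit of measurables of $M$, hence of $P$. Then $\lambda=\delta$, and the recursion so far takes place in $P|\delta$. So Lemma 3.2 gives an iterable Q-structure $Q\in P$.

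By Fact 1.1, at most one cofinal branch $b$ has $\mathcal J(Q)$ as a segment of its model, and the tree continues exactly when $b$ exists and is wellfounded. The condition on $b$ is $\Sigma^1_1$ in any code for $(\mathcal T\restriction\lambda,Q)$. So if $b$ exists, it belongs to every generic extension of $P$ containing such a code. By uniqueness and the homogeneity of the collapse, $b\in P$.

Now let $\delta\in R^P$ be a limit of measurables of $P$. By the cardinality bound, $R^P|\delta=M(\mathcal T\restriction\delta)$. The Q-structure of $R^P$ at $\delta$ is the one computed at step $\delta$. This gives 3.3(3) and the last assertion. ∎

In particular, absorption is preserved in both directions by elementary maps between backgrounds.

**3.7 Lemma** (Maximality). *Let $P$ be an iterable frame absorbing $R$, and let $W=R^P$. Let $F$ be nice in $P$ of rank $\beta$, where $\aleph^W_\beta$ exists. Then $F$ certifies a nice extender of $W$, called its trace. Also $j_F(W)|\aleph_\beta^{j_F(W)}=W|\aleph^W_\beta$.*

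*Proof.* Let $\kappa=\operatorname{cr}F$, $P'=\operatorname{Ult}(P,F)$, $\mathcal T=\mathcal T^P_R$ and $\mathcal T'=j_F(\mathcal T)=\mathcal T^{P'}_R$. The models $P,P'$ have the same nice extenders of rank $<\beta$, and both trees are correct. So they make the same moves of rank $<\beta$, arriving at a common model $T_\gamma$. This gives the last assertion.

Since $\kappa<\mathrm{OR}^W$, the tree $\mathcal T$ has length $>\kappa$. By Fact 1.3, $\mathcal T'$ uses an extender $E$ such that $E\restriction\nu(E)$ is derived from $j_F$. If $\operatorname{rk}E<\beta$, then $F|\operatorname{rk}E$ certifies $E$ in $P'$, which is impossible.

So $\operatorname{rk}E\ge\beta$. By (N1), $G=E|\beta$ is a nice extender of $T_\gamma$, and $F$ certifies it. The nice extenders of $T_\gamma$ before $G$ also precede $E$ in its model. They therefore have certificates in $P'$, and these are extenders of $P$ by (N1). Hence $\mathcal T$ uses no extender $\le G$ from $\gamma$ onward, and $G$ is nice in $W$. ∎

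**3.8 Lemma** (Transitivity). *Let $P$ be an iterable frame absorbing a background $S$, with iteration map $i:S\to S^P$. Let $R\in\mathrm{HC}^S$ be a frame. Then $S$ absorbs $R$ iff $P$ absorbs $R$ and $\aleph_{\mathrm{OR}(R^P)}$ exists in $S^P$.*

*In that case $i(\mathcal T^S_R)=\mathcal T^P_R$. If $E$ is nice in $R^P$ and $G$ is its least certificate in $S^P$, then $E$ and $G$ have the same least certificate in $P$.*

*Proof.* Let $E$ be nice in a premouse belonging to $S^P$, where $\aleph_{\operatorname{rk}E}$ exists in $S^P$. If $G$ certifies $E$ in $S^P$, then $G^*$ certifies $E$ in $P$. If $F$ certifies $E$ in $P$, then the trace of $F$ certifies $E$ in $S^P$.

So the correct trees $i(\mathcal T^S_R)=\mathcal T^{S^P}_R$ and $\mathcal T^P_R$ coincide as long as only such ranks occur. All ranks used in a nice tree lie below the height of its last model. This gives the equivalence and the equality of trees.

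Finally let $G$ be the least certificate of $E$ in $S^P$, and $F$ the least in $P$. Then $F\le G^*$. The trace of $F$ is $\ge G$, so $G^*\le F$ by Lemma 3.4. ∎

## 4 Iterability of limit models

Fix a nonprincipal ultrafilter $U$ on $\omega$. All products below are ultraproducts modulo $U$, formed in $V$. Fix also an iterable frame $P$ and a strategy for it.

**4.1 Definition.** A *realization* of a frame $R$ in $P$, of *height* $\Theta$, is an elementary map $\sigma:R\to\prod_nW_n$, where each $W_n$ is certified in $P$ and has height $\Theta$.

Let $\mathcal T$ be a nice tree on $R$ with models $R_\gamma$. We attempt to define its *lift* $\mathcal U$, a nice tree on $P$ with models $P_\gamma$ and the same tree order. We also define elementary maps
$$\sigma_\gamma:R_\gamma\to\prod_nW_n^\gamma,\qquad W^\gamma_n=i^{\mathcal U}_{0\gamma}(W_n),$$
which commute with the iteration maps, starting with $\sigma_0=\sigma$.

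If $a$ is an ordinal and $\sigma_\gamma(a)$ is represented by a constant, call that constant $a^\uparrow$. If $E$ is nice, $\sigma_\gamma(E)=[E_n]$, and $E_n^*$ is constant modulo $U$, call that constant $E^\uparrow$.

When $\mathcal T$ uses $E=E_\gamma$, the lift uses $F=F_\gamma=E^\uparrow$, provided this exists. If $E$ is applied to $R_\zeta$, put
$$\sigma_{\gamma+1}\big(j_E(f)(a)\big)=\big[j_F(f_n)(a_n)\big],\quad\text{where }\sigma_\zeta(f)=[f_n],\ \sigma_\gamma(a)=[a_n].$$
At limits, use commutativity. We maintain, for $\zeta<\gamma$,
$$\sigma_\gamma\restriction(R_\zeta|\nu_\zeta)=\sigma_\zeta\restriction(R_\zeta|\nu_\zeta)\quad\text{and}\quad\sigma_\gamma(\beta_\zeta)\ge\sigma_\zeta(\beta_\zeta).\tag{1}$$

By (1), the ranks in $\mathcal U$ increase, and $F$ is applied to $P_\zeta$. Also $\sigma_\gamma$ and $\sigma_\zeta$ agree on $\mathcal P(\operatorname{cr}E)$. Since $E_n\restriction\nu(E_n)\subseteq F$, Łoś's theorem shows that $\sigma_{\gamma+1}$ is well defined and elementary.

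On $R_\gamma\|\operatorname{lh}E$, the map $\sigma_{\gamma+1}$ is $\sigma_\gamma$ followed by the factor maps $\operatorname{Ult}(W^\gamma_n,E_n)\to j_F(W^\gamma_n)$. These are the identity below $\nu(E_n)$, so (1) is maintained.

We call $\sigma$ *stable* if every finite nice tree on $R$ has a lift, and $a^\uparrow$ exists for every ordinal $a$ of its models. An elementary map into a single certified frame is a stable realization, with $W_n$ constant.

**4.2 Lemma.** *Suppose that $\mathcal S,\mathcal T$ have lifts $\mathcal V,\mathcal U$, and that $\langle\xi_l,e_l\rangle$ embeds $\mathcal S$ into $\mathcal T$. Then the same nodes embed $\mathcal V$ into $\mathcal U$, by maps $\tilde e_l$ such that*
$$\sigma^{\mathcal T}_{\xi_l}\circ e_l=\tilde e_l\circ\sigma^{\mathcal S}_l,$$
*where $\tilde e_l$ acts coordinatewise.*

*Proof.* For $l=0$ this is commutativity. Given it at $l$, we have $\tilde e_l(E^{\mathcal V}_l)=E^{\mathcal U}_{\xi_l}$, so Lemma 2.4 gives $\tilde e_{l+1}$. The two sides of the equation at $l+1$ are elementary, and they agree on $\operatorname{rg}(i^{\mathcal S}_{0,l+1})$. By (1) and the equation at $l$, they agree on $\nu^{\mathcal S}_l$. By (N2) they are equal. ∎

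**4.3 Lemma.** *Let $\sigma$ be stable. Let $\mathcal T$ be a nice tree on $R$ of countable length $\gamma+1$, whose lift exists and follows the strategy of $P$. Then:*

1. *$a^\uparrow$ exists for every ordinal $a$ of $R_\gamma$, and $E^\uparrow$ exists for every available $E$. In particular $R_\gamma$ is wellfounded.*
2. *$R_\gamma$ is a background.*

*Proof.* Part 1 follows from Lemmas 2.5 and 4.2.

For part 2, let $Q=Q^{R_\gamma}_\delta$, where we may assume $\delta<\mathrm{OR}^Q$. Let $\sigma_\gamma(Q)=[Q_n]$, $\delta'=\delta^\uparrow$ and $Y=P_\gamma|(\mathrm{OR}^Q)^\uparrow$. By 3.3(3), almost every $Q_n$ is the P-construction of $Y$ over $Q_n|\delta'$. Moreover $Y$ is iterable above $\delta'$.

We copy a tree on $Q$ above $\delta$, with models $M_\alpha$, to a tree on $Y$ above $\delta'$, with models $Y_\alpha$. Let $M^n_\alpha$ be the P-construction of $Y_\alpha$ over $Q_n|\delta'$. Starting from $\sigma_\gamma\restriction Q$, define copy maps $\tau_\alpha:M_\alpha\to\prod_nM^n_\alpha$ by the Shift Lemma formula, applied coordinatewise, and by commutativity at limits.

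By Łoś's theorem the usual calculations apply [S20, §2]. Thus, if $k$ is the degree at $\alpha$, then $\tau_\alpha$ is $\mathrm r\Sigma_k$-elementary and preserves cardinals. If $k>0$, it also preserves the theories $\mathrm{Th}_k(\eta\cup s)$, for $\eta<\rho_k$ and finite $s$.

It remains to see that $\tau_\alpha$ sends every ordinal to a constant. For then $M_\alpha$ is wellfounded, and the image of its exit extender has a constant index, which specifies the extender to use in $Y_\alpha$. This property holds at $0$ and passes to limits.

So let $M_{\alpha+1}=\operatorname{Ult}_k(M^*,E)$, with map $j$, and let $\xi=j(f)(a)$ be an ordinal. The function $f$ is definable, at some level $l$, from a finite set $q$ of ordinals over a structure $B$. If $k>0$, take $B=M^*$ and $l=k$, and read $j(B)$ as $M_{\alpha+1}$. If $k=0$, take $B\triangleleft M^*$ of height $>\operatorname{cr}E$. (When $M^*=\mathcal J(B)$, the ordinals $\ge\mathrm{OR}^{j(B)}$ lie in the range of $j$ and need no argument.) In either case $\delta<\rho_l^B$, and
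$$\xi\in H=\mathrm{Hull}^{j(B)}_l\big((\delta+1)\cup j(q)\cup a\big).$$

The theory of this hull is coded by a subset of $\delta$ in $M_{\alpha+1}$. The order type $\eta$ of $H\cap\xi$ is computed from that theory, so $\eta<\operatorname{cr}E$. By induction, $\tau_{\alpha+1}$ sends $\eta$, $j(q)$, $a$ and (if $k=0$) the height of $j(B)$ to constants.

Since the theory is preserved, the $n$th coordinate of $\tau_{\alpha+1}(\xi)$ is the $\tau_{\alpha+1}(\eta)$th ordinal of the corresponding hull in $M^n_{\alpha+1}$. By Fact 1.2, the ordinals of that hull do not depend on $n$. So $\tau_{\alpha+1}(\xi)$ is constant.

For a model of type 3, the same argument, applied to its ultrapower by its active extender, handles the ordinals outside its squash. ∎

The map $a\mapsto a^\uparrow$ preserves order, so $a^\uparrow\ge a$. Together with Lemma 3.4 this gives, whenever the terms are defined,
$$\operatorname{rk}E^\uparrow\ge\operatorname{rk}E,\qquad\operatorname{cr}E^\uparrow\ge\operatorname{cr}E,\qquad G<E\Rightarrow G^\uparrow<E^\uparrow.\tag{2}$$

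## 5 The least lifting

**5.1 Definition.** A *description* of length $m$ in a frame $R$ is a sequence $d=\langle f_0,\dots,f_m\rangle\in R$ which determines a nice tree $\mathcal S$ of length $m+1$ as follows. With $a_{-1}=0$,
$$i^{\mathcal S}_{0l}(f_l)(a_{l-1})=(E^{\mathcal S}_l,a_l)\quad\text{and}\quad a_l<\nu(E^{\mathcal S}_l)\qquad(l<m),$$
and $a_m=i^{\mathcal S}_{0m}(f_m)(a_{m-1})$ is an ordinal. The *record* of $d$ under a stable realization $\sigma$ is
$$\operatorname{rec}^\sigma(d)=\big\langle\operatorname{lh}((E^{\mathcal S}_0)^\uparrow),a_0^\uparrow,\dots,\operatorname{lh}((E^{\mathcal S}_{m-1})^\uparrow),a_{m-1}^\uparrow,a_m^\uparrow\big\rangle.$$
If $P$ absorbs $R$, then $\operatorname{rec}^P(d)$ denotes the record under the iteration map $R\to R^P$. Records are ordered lexicographically.

Being a description of length $m$ is first order over $R$. Every finite nice tree, together with any ordinal of its last model, arises from a description. To see this, use (N2) to choose $a_{m-1},\dots,a_0$ in turn.

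**5.2 Theorem.** *Let $P$ be an iterable frame and let $R\in\mathrm{HC}^P$. Let $\sigma$ be a stable realization of $R$ in $P$ of height $\Theta$. Then $P$ absorbs $R$, $\mathrm{OR}(R^P)\le\Theta$, and $\operatorname{rec}^P(d)\le\operatorname{rec}^\sigma(d)$ for every description $d$.*

*Proof.* Fix $d$, with notation as in 5.1, and fix $m'\le m$. We build a nice tree $\mathcal T$ on $R$ together with its lift $\mathcal U$, choosing branches by the strategy of $P$.

Each node $\gamma$ carries a *level* $h=h(\gamma)\le m'$ and an embedding of $\mathcal S\restriction(h+1)$ into $\mathcal T$ with $\xi_h=\gamma$. If $h<m$, the *pending pair* at $\gamma$ is $e_h(E^{\mathcal S}_h,a_h)$.

An available or pending extender $E$ of $R_\gamma$ is *bad* if it has no certificate $\le E^\uparrow$ in $P_\gamma$. Here $E^\uparrow$ exists by Lemmas 4.2 and 4.3. If $(E,a)$ is the pending pair, then $E$ is *due* if
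$$h<m',\qquad E^*=E^\uparrow,\qquad a^\uparrow=a.$$
Let $E_\gamma$ be the least available extender which is bad or due, and stop if there is none. If $E_\gamma$ is due, call $\gamma+1$ a *copying node*.

If no copying node is $\le_T\gamma$, then $h(\gamma)=0$. Otherwise let $\xi+1$ be the last copying node $\le_T\gamma$. The embedding at $\gamma$ is the one at $\xi$, extended by the node $\gamma$ using Lemma 2.4. So $h(\gamma)=h(\xi)+1$.

By Lemma 2.4, the predecessor of a copying node $\xi+1$ lies in some interval $[\eta_k,\xi_k]_T$ with $k\le h(\xi)$, and there the level is $k$. Thus levels strictly increase at the copying nodes of a branch. Each branch therefore has only finitely many copying nodes, and the definition makes sense.

**Claim 1.** For $\gamma<\omega_1$, the tree $\mathcal T\restriction(\gamma+1)$ is an initial segment of $\mathcal T_R^{P_\gamma}$. In particular, $R_\gamma\in P_\gamma$.

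*Proof.* The tree is correct by Lemma 4.3. We show by induction on $\xi$ that $E_\xi$ is the least nice extender of $R_\xi$ with no certificate in $P_{\xi+1}$. By (N1) and (2), this then remains true in all later $P_\gamma$.

In $P_\xi$, the extender $E_\xi$ has no certificate before $F_\xi$, and $\operatorname{rk}F_\xi\ge\beta_\xi$. So it has none in $P_{\xi+1}$.

Let $G<E_\xi$ be nice. If $G$ is available, it is not bad, so $G^*\le G^\uparrow<F_\xi$. Otherwise $G$ has a certificate by induction, and its rank is $<\beta_\xi$. In both cases the certificate survives in $P_{\xi+1}$. ∎

**Claim 2.** The construction stops at a countable node.

*Proof.* Otherwise we obtain trees of length $\omega_1+1$. Apply Fact 1.3 to both trees, using the uncollapse map of a countable elementary hull, with critical point $\kappa$. Let $E_\gamma$ and $F_\gamma$ be the first extenders used along $[\kappa,\omega_1]_T$.

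As $R_\kappa\in P_\kappa$ and $\operatorname{rk}F_\gamma\ge\beta_\gamma$, we get $E_\gamma\restriction\nu_\gamma\subseteq F_\gamma$. So $F_\gamma|\beta_\gamma$ is a certificate $\le F_\gamma$, and $E_\gamma$ is not bad. Hence $\gamma+1$ is a copying node. But by elementarity the finitely many copying nodes on this branch lie below $\kappa$. ∎

Let $\gamma$ be the last node. No available extender is bad, so by Claim 1 every nice extender of $R_\gamma$ has a certificate. Also $\mathrm{OR}(R_\gamma)\le i^{\mathcal U}_{0\gamma}(\Theta)$, since $a\le a^\uparrow$. So $R_\gamma=R^{P_\gamma}$.

By Lemma 3.6 and elementarity, $P$ absorbs $R$ and $\mathrm{OR}(R^P)\le\Theta$. Moreover, if $\pi:R\to R^P$ is the iteration map, then
$$i^{\mathcal U}_{0\gamma}\circ\pi=i^{\mathcal T}_{0\gamma}.\tag{3}$$

**Claim 3.** If $h=h(\gamma)<m$ and $(E,a)$ is pending at $\gamma$, then $E$ is neither bad nor due.

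*Proof.* Otherwise $E^\uparrow\le E^*$, so by (2) both have rank $\mu=\operatorname{rk}E$. Let $\zeta\in[\eta_h,\gamma]_T$ be given by Lemma 2.2 for $\mu$. Then $\mu>\beta_\xi$ for all $\xi<\zeta$. For $\xi<\eta_h$ this holds because the ranks in $\mathcal S$ increase. If $\zeta=\gamma$, then $E$ is available and we would not have stopped.

So $\zeta<\gamma$. Both $i^{\mathcal T}_{\zeta\gamma}$ and $i^{\mathcal U}_{\zeta\gamma}$ have critical point $>\mu$. The first fixes $E$ and $a$, and the second fixes $E^*$, $E^\uparrow$ and $a$. Thus $(E,a)$ was already pending at $\zeta$, and $E$ was available and bad or due there. So $\beta_\zeta\le\mu$, contradicting Lemma 2.2. ∎

We now know that $\operatorname{rec}^P(d)$ is defined. Let $m'\le m$ be largest such that the two records have the same first $m'$ pairs, and run the construction with this $m'$.

The realizations $\pi$ and $\sigma$ give the same lift $\mathcal V$ of $\mathcal S\restriction(m'+1)$. Let $\pi_l$ be the lifting maps for $\pi$. Let $h=h(\gamma)$, and let $e_l,\tilde e_l$ be the embeddings at $\gamma$, as in Lemma 4.2.

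Put $c=0$ if $h=0$, and $c=e_{h-1}(a_{h-1})$ otherwise. In the latter case, the records agree at step $h-1$ and the extender used at $\xi_{h-1}$ was due. Hence
$$\tilde e_h(\pi_h(a_{h-1}))=\tilde e_{h-1}(a_{h-1}^\uparrow)=c^\uparrow=c.$$
So for $b=i^{\mathcal S}_{0h}(f_h)(a_{h-1})$, equation (3) gives
$$\tilde e_h(\pi_h(b))=i^{\mathcal U}_{0\gamma}(\pi(f_h))(c)=i^{\mathcal T}_{0\gamma}(f_h)(c)=e_h(b).$$

Suppose $h=m$. Then $\tilde e_h$ sends the last entries of $\operatorname{rec}^P(d)$ and $\operatorname{rec}^\sigma(d)$ to $a=e_h(b)$ and $a^\uparrow$ respectively. As $a\le a^\uparrow$, we are done.

Suppose $h<m$, and let $(E,a)=e_h(b)$. Then $\tilde e_h$ sends the pairs with index $h$ in the two records to $(\operatorname{lh}E^*,a)$ and $(\operatorname{lh}E^\uparrow,a^\uparrow)$. If $h<m'$, these pairs are equal, so $E$ is due, contrary to Claim 3. So $h=m'$ is the first place where the records differ. Since $E$ is not bad, $E^*\le E^\uparrow$. Also $a\le a^\uparrow$. Hence $\operatorname{rec}^P(d)<\operatorname{rec}^\sigma(d)$. ∎

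## 6 The $L[\mathbb E,x]$-construction $\mathbb C$

We now relate absorption to the construction named in the hypothesis of the theorem.

**6.1 Definition** ([S, §4]). Let $P$ be a premouse and $x\in P$ a real. The construction $\mathbb C^P_x$ produces $x$-premice $N_\alpha$, for limit ordinals $\alpha$. There are three kinds of stages.

- *P-stages.* Some cardinal $\delta<\alpha$ of $P$ is Woodin in $P|\alpha$; take $\delta$ least. Then $N_\alpha$ is the level of height $\alpha$ of the P-construction over $N_\delta$. It is required that $N_\delta$ has height $\delta$ and that this level exists. In order to continue, $N_\alpha$ must be a Q-structure for $\delta$ exactly if $P|\alpha$ is.
- *Stack stages.* The stage is not a P-stage, and $\mu<\alpha<(\mu^+)^{j_{D_\mu}(N_\mu)}$ for some measurable $\mu$, where $D_\mu$ is the order zero measure on $\mu$. Then $N_\alpha=j_{D_\mu}(N_\mu)|\alpha$.
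- *Plain stages.* These are the remaining ones. We put $N_\omega=(V_\omega,x)$ and take $\liminf$ at limits of limits. Let $\alpha=\beta+\omega$. Suppose $N_\beta$ is passive and some nice $F$ of rank $\beta$ induces an $E$, meaning $E\restriction\nu(E)\subseteq F$, such that $(N_\beta,E)$ is a premouse. Then $N_\alpha=(N_\beta,E)$, using the least such $F$. Otherwise $N_\alpha=\mathcal J(\mathfrak C_\omega(N_\beta))$, and solidity, universality and condensation are required for this core.

Outside P-stages, $\aleph^P_\beta$ must exist for all $\beta<\alpha$. The construction stops when a requirement fails.

The construction *properly reaches* $M$ at $\alpha<\mathrm{OR}^P$ if $M=\mathfrak C_\omega(N_\alpha)$ and $P$ is $(x,\alpha+1)$-iterability-good. The latter says that the bicephali and generalized pseudo-premice induced by nice extenders of rank $\beta$ over plain passive stages $N_\beta$, for $\beta\le\alpha$, satisfy the usual uniqueness and initial segment conclusions. We use only that this is a condition on which extenders are so induced.

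We say that $P$ *reaches* $M$ over $x$ at $\alpha$ if in addition $\aleph^P_{\alpha+\omega}$ exists.

In a frame $P$, the construction through $N_\beta$ depends only on $P|\aleph^P_\beta$, and $\mathrm{OR}(N_\beta)\le\beta$. As in [MS, §11], if $B\triangleleft N_\xi$ and $\rho_\omega^B=\rho$ is a cardinal of $N_\xi$, then $B=\mathfrak C_\omega(N_\eta)$ for some $\eta<\xi$, and no stage in $[\eta,\xi)$ projects below $\rho$. If $\eta$ is a stack stage at $\mu$ and $\xi$ lies past that stack, then $\rho=\mu$.

**6.2 Lemma.** *Let $P$ be an iterable frame. If $\alpha$ is not a stack stage and $\mathfrak C_\omega(N_\alpha)$ exists, then this core is $(\omega,\omega_1+1)$-iterable.*

*Proof.* We use the conversion of [MS, §12], with type 3 levels treated as in [S18]. It turns a normal tree $\mathcal T$ on the core into a tree $\mathcal U$ on $P$. Each model of $\mathcal T$ is embedded into a core of a stage in the corresponding model of $\mathcal U$. An exit extender is resurrected along its dropdown sequence, through descending stages, to a stage where it is active, and $\mathcal U$ uses the background extender of that stage. Drops in $\mathcal T$ lower the stage, so branches for $\mathcal U$ yield branches for $\mathcal T$. Three additions are needed.

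(a) Suppose a resurrection step arrives at a stack stage at $\mu$. The segment being traced projects to $\mu$ and is a proper segment of $j_{D_\mu}(N_\mu)$. As in [S20, §5], let $\mathcal U$ use $D_\mu$, and continue from the stage of the ultrapower whose core is this segment. That stage is below $j_{D_\mu}(\mu)$, so we still descend. It is not a stack stage, since $\mu$ is no longer measurable. A later extender is applied before or after this ultrapower according as its critical point is below or above $\mu$. This matches the drops of $\mathcal T$.

(b) Suppose the resurrection ends at a P-stage over $\delta$. Consider the first segment in the dropdown sequence which is resurrected to a P-stage over $\delta$. The preimage $\bar\delta$ of $\delta$ is a strong cutpoint of this segment. The segment is either the whole model or projects to an ordinal $\le\bar\delta$. So the rest of $\mathcal T$ is a tree on this segment above $\bar\delta$. Copy it to that P-stage, which is iterable above $\delta$ by Fact 1.2, because the current model of $\mathcal U$ is a background.

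(c) The tree $\mathcal U$ is nice, so the strategy of $P$ applies to it. Suppose $\mathcal U$ uses $F$, which induces $E$ over $N_\beta$. The next model has the same construction through $N_\beta$, and later resurrections end at later stages. So ranks increase. The conversion finds predecessors by comparing critical points with $\nu(E)$, whereas a nice tree compares them with $\beta$. These rules agree. For if a later extender $G$ had $\nu(E)\le\mu=\operatorname{cr}G<\beta$, then $j_{G|\beta}(F|\mu)|\beta$ would precede $F$ and induce $E$, contrary to the choice of $F$. ∎

**6.3 Lemma.** *Let $P$ be a frame and $\xi$ a plain stage of $\mathbb C^P_x$. Every nice extender of $N_\xi$ has a certificate in $P$. If $\delta\in N_\xi$ is a limit of measurables of $N_\xi$, then $N_\xi|\delta=N_\delta$.*

*Proof.* Let $E$ be nice, and write $N_\xi|\operatorname{lh}E=\mathfrak C_\omega(N_\eta)$. The core map is the identity on $\nu(E)$. The stage $\eta$ is not a P-stage, since the Q-structure ending its block would project below $\nu(E)$.

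If $\eta=\beta+\omega$ is plain, with background extender $F$, then $F|\operatorname{rk}E$ is a certificate. If $\eta$ is a stack stage at $\mu$, then $\nu(E)=\operatorname{rk}E=\mu$ and $E$ is nice in $j_{D_\mu}(N_\mu)$. In $\operatorname{Ult}(P,D_\mu)$ it comes from a plain stage. So it has a certificate there, and this is an extender of $P$ by (N1).

Let $\kappa$ be measurable in $N_\xi$. For its order zero measure, $\nu$ is a successor cardinal, so the measure comes from a plain stage $\beta+\omega$, with background extender $F$. Now $N_\beta$ is a stage of $\operatorname{Ult}(P,F)$ between $N_\kappa$ and $j_F(N_\kappa)$, and $N_\kappa$ is a cardinal segment of $j_F(N_\kappa)$. Hence $N_\xi|\kappa=N_\beta|\kappa=N_\kappa$. Taking the union over $\kappa<\delta$ gives the last assertion. ∎

**6.4 Lemma.** *Let $P$ be an iterable frame which reaches an $\omega$-premouse $M$. Let $R\triangleleft M$ be a pointwise definable frame. Then $P$ absorbs $R$.*

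*Proof.* Let $\xi$ be least such that some $W\trianglelefteq N_\xi$ is elementarily equivalent to $R$. Then $\xi$ is not a P-stage, as $R$ has no Woodin cardinal. It is not a stack stage at $\mu$, as the existence of $W$ would reflect into $N_\mu$.

If the core of a stage has such a segment, then so does that stage. To see this, apply the core map, first reflecting the segment below the critical point if the core is active. It follows that $\xi$ is plain and $W=N_\xi$.

Clause 3.3(1) holds for $W$ by the definition of reaching, and 3.3(2) holds by Lemma 6.3. Suppose $Q^W_\delta\ne W|\delta$. Then $\delta$ is a limit of measurables of $W$ and of $P$, and $W|\delta=N_\delta$ is definable over $P|\delta$. By Lemma 6.2, $Q^W_\delta$ is iterable above $\delta$. By Fact 1.1 it is the Q-structure given by Lemma 3.2. So $W$ is certified.

Finally, $R\in\mathrm{HC}^P$ and $R$ embeds elementarily into $W$. Apply Theorem 5.2. ∎

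**6.5 Lemma.** *Let $P$ be an iterable frame absorbing $R$, and let $W=R^P$. Let $x\in W$ be a real, and suppose $\aleph^W_{\alpha+\omega}$ exists. Then $W$ reaches $M$ over $x$ at $\alpha$ iff $P$ does.*

*Proof.* We show by induction that the two constructions have the same stages through $\alpha$, of the same kinds, and meet the same requirements.

*Plain stages.* By certification and Lemma 3.7, the nice extenders of rank $\beta$ in $W$ and in $P$ induce the same extenders over $N_\beta$. By Lemma 3.4, the least suitable one in $W$ is the trace of the least suitable one in $P$. This also handles iterability-goodness.

*Stack stages.* For the same reasons, $W$ and $P$ have the same measurables $\mu\le\alpha$, and $D^W_\mu$ is the trace of $D=D^P_\mu$. By the last assertion of Lemma 3.7, the factor map $\operatorname{Ult}(W,D^W_\mu)\to j_D(W)$ is the identity on $(\mu^+)^W+1$. So the two stacks over $N_\mu$ coincide.

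*P-stages.* Let $\delta<\alpha$ be a limit of measurables. By Lemma 3.6, $Q^W_\delta$ is definable over $P|\gamma$, where $\gamma$ is its height, and $\gamma\le\mathrm{OR}(Q^P_\delta)$. If this inequality were strict, then $\delta$ would be Woodin in $\mathcal J(P|\gamma)$. The traces of the witnessing extenders would make $\delta$ Woodin in $\mathcal J(Q^W_\delta)$, a contradiction. So $W$ and $P$ have the same blocks of P-stages.

By Lemmas 6.3 and 3.2, the genericity needed for the P-construction over $N_\delta$ holds in both models whenever $\delta$ is Woodin in $\mathcal J(N_\delta)$. The extenders of $Q^W_\delta$ above $\delta$ are restrictions of those of $P$. So the two P-constructions have the same levels and stop at the same point. ∎

## 7 Pointclasses

**7.1 Definition** ([S, §7.1]). An operator $x\mapsto\mathscr M_x$ on the reals is *$1$-$\mathbb C$-closed* if:

1. $\mathscr M_x$ is a passive, $(\omega,\omega_1+1)$-iterable $x$-premouse satisfying $V=\mathrm{HC}$, and is not of the form $\mathcal J(N)$;
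2. no proper segment of $\mathscr M_x$ is $\Sigma_1$-elementary in it;
3. if $x\equiv_Ty$, then $\mathscr M_x$ is the rearrangement of $\mathscr M_y$ over $x$;
4. if $x\in Y\triangleleft\mathscr M_z$ and $\mathbb C^Y_x$ properly reaches an $\omega$-mouse $M$, then $\mathrm{Th}_{\Sigma_1}(\mathcal J(M))\subseteq\mathrm{Th}_{\Sigma_1}(\mathscr M_x)$;
5. if $x\in\mathscr M_z$ and $M\triangleleft\mathscr M_x$ is an $\omega$-mouse, then $\mathbb C^Y_x$ properly reaches $M$ for some $Y\triangleleft\mathscr M_z$.

The pointclass $\Gamma_{\mathscr M}$ consists of the sets $\{x:\mathscr M_x\models\psi\}$, where $\psi$ is $\Sigma_1$ in the language of passive premice. Tuples are coded as reals.

Fix such an $\mathscr M$. A frame is *minimal over $z$* if, for some sentence, it is the least frame $\triangleleft\mathscr M_z$ satisfying that sentence. Minimal frames are iterable and, by condensation, pointwise definable.

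**7.2 Lemma.**

1. *If $x\le_Tz$ and $M\triangleleft\mathscr M_x$ is an $\omega$-mouse, then some frame $P\triangleleft\mathscr M_z$ reaches $M$ over $x$.*
2. *Finitely many frames, each minimal over a real recursive in $z$, are all absorbed by a single frame minimal over $z$.*

*Proof.* Part 1. By 7.1(5), some $Y\triangleleft\mathscr M_z$ properly reaches $\mathcal J(\mathcal J(M))$. Then $M=\mathfrak C_\omega(N_\alpha)$ for some $\alpha$. The next two stages exist, and they are plain because the models involved project to $\omega$. So $P=Y|\aleph^Y_{\alpha+\omega+1}$ exists and reaches $M$. It is a frame, since a Woodin cardinal of $P$ would make $\alpha+\omega$ a P-stage.

Part 2. Let $R$ be minimal over $x\le_Tz$, by the sentence $\theta$. Using part 1, let $P\triangleleft\mathscr M_z$ be the least frame which reaches, over $x$, an $\omega$-premouse having a frame satisfying $\theta$ as a proper segment. By Lemma 6.2, that premouse is a mouse, so $R$ is a proper segment of it. By Lemma 6.4, $P$ absorbs $R$.

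Given $R_1,\dots,R_l$, obtain $P_1,\dots,P_l$ in this way. The same argument, with $x=z$ and an $\omega$-mouse extending all the $P_i$, gives a minimal frame absorbing every $P_i$. It absorbs every $R_i$ by Lemma 3.8. ∎

## 8 Mouse scales

Fix $A=\{x:\mathscr M_x\models\psi\}\in\Gamma_{\mathscr M}$. A *witness* is an $\omega$-premouse satisfying $\psi$. By Lemma 6.2 and 7.1(4),
$$\text{if a frame }P\triangleleft\mathscr M_z\text{ reaches a witness over }x,\text{ then }x\in A.\tag{4}$$

Let $\theta_0$ say "I reach a witness over my base real". Let $\theta_{k+1}$ say "I reach, over my base real, an $\omega$-premouse having a frame satisfying $\theta_k$ as a proper segment". For $x\in A$, let $R^k_x$ be the least frame $\triangleleft\mathscr M_x$ satisfying $\theta_k$. It exists by Lemma 7.2(1).

Write $o^P(R)=\mathrm{OR}(R^P)$ if $P$ absorbs $R$, and $o^P(R)=\infty$ otherwise.

**8.1 Definition.** Let $e=(k,m,\tau)$, where $k,m<\omega$ and $\tau$ is a formula. For $x\in A$ and a minimal frame $P$ absorbing $R^0_x$ and $R^k_x$, put
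$$\varphi^P_e(x)=\big\langle o^P(R^0_x),\,o^P(R^k_x)\big\rangle^\frown\operatorname{rec}^P(d),$$
where $d$ is the description of length $m$ defined by $\tau$ in $R^k_x$. If $\tau$ defines no such description, use $2m+1$ zeros in place of the record.

Put $x\le_ey$ iff $\varphi^P_e(x)\le\varphi^P_e(y)$ lexicographically, for a minimal frame $P$ such that both sides are defined. Such a $P$ exists by Lemma 7.2(2).

### 8.1 The norms are norms

**8.2 Lemma** (Invariance). *Let $P,P'$ be minimal frames, and let $R,R'\in\mathrm{HC}^P\cap\mathrm{HC}^{P'}$ be frames. Suppose that $P$ and $P'$ both absorb $R$.*

1. *$o^P(R')\le o^P(R)$ iff $o^{P'}(R')\le o^{P'}(R)$.*
2. *Suppose both absorb $R'$ as well, and let $d,d'$ be descriptions of equal length in $R,R'$. Then $\operatorname{rec}^P(d)\le\operatorname{rec}^P(d')$ iff $\operatorname{rec}^{P'}(d)\le\operatorname{rec}^{P'}(d')$.*

*Proof.* By Lemma 7.2(2), some minimal frame absorbs both $P$ and $P'$. So we may assume that $P'$ absorbs $P$. Part 1 then follows from Lemma 3.8.

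For part 2, let $\mathcal S$ be the tree of $d$. Let $\mathcal V$ be its lift to $P$ under $R\to R^P$, with maps $\pi_l$. Let $\mathcal V'$ be the lift of $\mathcal V$ to $P'$ under $P\to P^{P'}$, with maps $\rho_l$.

The conclusions of Lemma 3.8 hold in each model of $\mathcal V'$, by elementarity. So by induction on $l$, $\mathcal V'$ is also the lift of $\mathcal S$ under $R\to R^{P'}$, with maps $\rho_l\circ\pi_l$. Thus step $l$ of $\operatorname{rec}^{P'}(d)$ comes from step $l$ of $\operatorname{rec}^P(d)$ by the maps $F\mapsto\rho_l(F)^*$ and $a\mapsto\rho_l(a)$. These maps are strictly increasing by Lemma 3.4, and they depend only on the earlier steps of the record. So the lexicographic order is preserved. ∎

**8.3 Lemma.** *Each $\le_e$ is a prewellorder on $A$.*

*Proof.* By Lemmas 7.2(2) and 8.2, $\le_e$ is well defined, total and transitive.

Suppose $x_{n+1}<_ex_n$ for all $n$. Let $z$ compute all the $x_n$ and codes for all $R^0_{x_n}$ and $R^k_{x_n}$. Take a frame minimal over $z$ which absorbs $R^0_{x_0}$. By Lemma 8.2(1) it absorbs every $R^0_{x_n}$. So the first coordinate is constant from some $n_0$ on.

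From $n_0$ on, the second coordinate does not increase. So a frame $P$ minimal over $z$ which absorbs $R^0_{x_{n_0}}$ and $R^k_{x_{n_0}}$ absorbs all the later ones. Then $\langle\varphi^P_e(x_n)\rangle_{n\ge n_0}$ is a descending sequence of tuples of ordinals of fixed length, which is impossible. ∎

### 8.2 The mouse scale is a $\Gamma_{\mathscr M}$-scale

**8.4 Lemma.** *The norms $\le_e$ form a scale on $A$.*

*Proof.* Let $x_n\in A$ and $x_n\to x$, with every norm eventually constant. Truth values are given by descriptions of length $0$. So for each $k$, the theories of the $R^k_{x_n}$ converge. Let $R^k$ be the pointwise definable model of the limit theory. Let $z$ compute $x$, all the $x_n$, and codes for all $R^k_{x_n}$ and all $R^k$.

Fix $k$. Take $P=P_k$ minimal over $z$ and absorbing $R^0_{x_n}$ and $R^k_{x_n}$ for one sufficiently large $n$. By Lemma 8.2(1) it does so for all large $n$, and the frames $W_n=(R^k_{x_n})^P$ eventually have a constant height $\Theta$. Interpreting definitions coordinatewise gives an elementary map
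$$\sigma:R^k\to\prod_nW_n.$$
By the norms with $m=0$, $\sigma$ sends ordinals to constants. So $R^k$ is wellfounded. It is therefore a frame over $x$, and it belongs to $\mathrm{HC}^P$.

Let $d$ be a description in $R^k$, defined by $\tau$. For large $n$, $\tau$ defines a description $d_n$ in $R^k_{x_n}$, and $\operatorname{rec}^P(d_n)$ is constant. By induction along the steps of $d$, using the formula for $\sigma_{l+1}$ in 4.1, the tree of $d$ has a lift, this is also the lift of the tree of $d_n$, and
$$\operatorname{rec}^\sigma(d)=\operatorname{rec}^P(d_n)\quad\text{for all large }n.$$
Every finite nice tree, with any ordinal of its last model, arises from some $d$. So $\sigma$ is stable. By Theorem 5.2, $P$ absorbs $R^k$, and for each $d$ and all large $n$,
$$o^P(R^k)\le o^P(R^k_{x_n}),\qquad\operatorname{rec}^P(d)\le\operatorname{rec}^P(d_n).\tag{5}$$

Since $R^0\models\theta_0$, Lemma 6.5 shows that $P_0$ reaches a witness over $x$. By (4), $x\in A$.

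Next we show that $R^k=R^k_x$. In $R^{k+1}_{x_n}$, consider the first premouse witnessing $\theta_{k+1}$, and its least segment which is a frame satisfying $\theta_k$. By Lemma 6.2 this segment is $R^k_{x_n}$. So the segment defined in the same way in $R^{k+1}$ is pointwise definable and has the limit theory; that is, it is $R^k$. The $\omega$-premouse containing it is reached by $P_{k+1}$, by Lemma 6.5, and so it is a mouse. Hence $R^k=R^k_x$.

Now (5), applied at $0$ and at $k$, together with Lemma 8.2, gives $x\le_ex_n$ for all large $n$. ∎

**8.5 Lemma.** *The relations $x\le^*_ey$ and $x<^*_ey$ are in $\Gamma_{\mathscr M}$.*

*Proof.* Let $z$ code $(e,x,y)$, and let $w\in\{x,y\}$. In $\mathscr M_z$, search for a proper segment which is a frame and reaches, over $w$, an $\omega$-premouse having a frame satisfying $\theta_k$ as a proper segment. Output the least such segment of that premouse.

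This search is $\Sigma_1$ over $\mathscr M_z$. If $w\in A$, its output is $R^k_w$, by Lemmas 7.2(1) and 6.2. If the search succeeds for $k=0$ and its output is absorbed by a frame $\triangleleft\mathscr M_z$, then $w\in A$, by Lemma 6.5 and (4).

With $R^k_w$ understood as the output of this search, we claim that $x\le^*_ey$ iff some frame $P$ minimal over $z$ absorbs $R^0_x$ and satisfies one of the following:

- (i) $P$ reaches no witness over $y$;
- (ii) $\varphi^P_e(x)$ and $\varphi^P_e(y)$ are defined, and $\varphi^P_e(x)\le\varphi^P_e(y)$.

By Lemma 3.6, this condition is uniformly $\Sigma_1$ over $\mathscr M_z$.

Suppose $x\le^*_ey$, and obtain $P$ from Lemma 7.2(2). If $y\notin A$, then (i) holds by (4). If $y\in A$, we can choose $P$ so that (ii) holds.

Conversely, the condition implies $x\in A$, and (ii) implies $x\le_ey$. So suppose that (i) holds and $y\in A$. Take a minimal frame $P'$ absorbing $P$ and $R^0_y$, and let $\Theta=o^{P'}(R^0_x)$. By Lemma 3.8, $\aleph_\Theta$ exists in $P^{P'}$.

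If $o^{P'}(R^0_y)\le\Theta$, then $(R^0_y)^{P'}$ reaches a witness over $y$ at some $\alpha$ with $\alpha+\omega<\Theta$. By two applications of Lemma 6.5, so do $P'$ and $P^{P'}$. By elementarity $P$ reaches a witness over $y$, contrary to (i). Hence $\Theta<o^{P'}(R^0_y)$, and $x<_ey$.

Replacing $\le$ by $<$ in (ii) defines $<^*_e$ in the same way. ∎

By Lemmas 8.3–8.5, $A$ has a $\Gamma_{\mathscr M}$-scale. This proves the theorem.
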